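\documentclass[a4paper,12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cv}{\underset{t\to+\infty}{\longrightarrow}}

\title{\bf A short proof of convergence for the heterogeneous SIRS epidemiological model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ducasse and Laborde described the long-time behavior of the spatially periodic SIRS system when immunity is lost fast enough, and bounded the speed of the epidemic from both sides. We give a short proof of their theorem by the maximum principle, with no fixed point theorem and no iteration. It works under a weaker hypothesis and yields the exact speed, which they had conjectured.
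\end{abstract}

\section{Introduction}

\subsection{Presentation of the problem}

We consider the SIRS system
\begin{equation}\label{SIRS}
\left\{
\begin{array}{rll}
\partial_t S &= d\Delta S-\alpha(x)SI+\lambda(x)R,\quad &t>0,\ x\in\R^N,\\
\partial_t I &= d\Delta I+\alpha(x)SI-\mu(x)I,\quad &t>0,\ x\in\R^N,\\
\partial_t R &= d\Delta R+\mu(x)I-\lambda(x)R,\quad &t>0,\ x\in\R^N,
\end{array}
\right.
\end{equation}
with $d>0$ and positive periodic coefficients. It is a spatial model of Kermack--McKendrick type \cite{KM}. The unknowns are the densities of susceptible, infectious and recovered individuals, and $\alpha,\mu,\lambda$ are the rates of contamination, recovery and loss of immunity.

Ducasse and Laborde \cite{DL} showed that, for large $\lambda$, the sign of a principal eigenvalue decides whether a localized outbreak dies out or drives the population to a periodic endemic state. The obstacle is that \eqref{SIRS} does not preserve order.

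Our proof rests on one observation: if $\lambda>2\mu$, then $R\le\theta I$ at all times, for a constant $\theta<1$. This inequality traps $I$ between solutions of scalar KPP equations, which gives the speed. It also makes the feedback of $R$ on $I$ weaker than the self-limitation of $I$, which gives both the existence of the endemic state and the convergence to it.

\subsection{Related results}

\subsubsection{Reaction-diffusion equations}

Fix $\delta\in(0,1)$ and let $C^\delta_{per}$ be the space of $\Z^N$-periodic, $\delta$-H\"older functions. The periodic principal eigenvalue $\lambda_1(L)$ of an elliptic operator $L$ is the only eigenvalue that has a positive periodic eigenfunction. For a positive continuous function $w$ on $\Sph$ and $\e>0$, we set
\begin{align*}
K_\e(w)&=\{re\ :\ e\in\Sph,\ 0\le r\le w(e)-\e\},\\
F_\e(w)&=\{re\ :\ e\in\Sph,\ r\ge w(e)+\e\}.
\end{align*}
Beyond textbook parabolic theory, we use only the classical spreading theorem for scalar equations \cite{FG,W,BHN}; see also \cite{Rossi}. It is also the starting point of \cite{DL}.

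\begin{theorem}[Freidlin--G\"artner]\label{th FG}
Let $g,\alpha\in C^\delta_{per}$, with $\alpha>0$ and $\lambda_1(-d\Delta-g)<0$. For $\rho\in\R^N$, let $k(\rho)=\lambda_1(-d\Delta+2d\rho\cdot\nabla-d|\rho|^2-g)$. Then the speed
\begin{equation}\label{FG}
w(e)=\inf_{\rho\cdot e>0}\frac{-k(\rho)}{\rho\cdot e}
\end{equation}
is positive and continuous on $\Sph$. If $u$ solves $\partial_tu=d\Delta u+(g-\alpha u)u$ with a continuous, compactly supported, non-negative and non-zero initial datum, then for all $\e>0$,
$$
\liminf_{t\to+\infty}\ \inf_{x\in tK_\e(w)}u(t,x)>0,\qquad \sup_{x\in tF_\e(w)}u(t,x)\cv0 .
$$
\end{theorem}

\subsubsection{Reaction-diffusion systems and epidemiology}

The only earlier proof that we know of the result considered here is the original one \cite{DL}. It constructs a stationary state by Schauder's fixed point theorem and shows that the underlying map is a contraction in $L^2$. It then squeezes the solution between two infinite sequences of solutions of auxiliary parabolic problems, whose spreading has to be established at each stage. From \cite{DL} we keep the elimination of $S$ and the standard use of limits of translates, but we use none of the results proved there.

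Our tools have precedents for other systems. Ducrot and Jin \cite{DJ} reduced prey-predator systems to scalar KPP equations by a pointwise estimate between the components; see also Jin \cite{Jin}. Lemma~\ref{lem R} plays the same role, and comes here from an explicit supersolution. Identifying the state behind a front through a Liouville theorem is a familiar scheme, see for instance \cite{DGM,GM}. Estimates on the quotient of two solutions, in the spirit of Section~\ref{sec entire}, were used by Salako and Shen \cite{SS} for chemotaxis with a logistic source.

\subsection{Main result}

Throughout, $\alpha,\mu,\lambda,S_0\in C^\delta_{per}$ are strictly positive, and $I_0\ge0$ is continuous, compactly supported and not identically zero. We denote by $(S,I,R)$ the solution of \eqref{SIRS} with initial datum $(S_0,I_0,0)$, and we set
$$
M=\int_{[0,1]^N}S_0,\qquad \gamma^\star=\alpha M-\mu,\qquad \lambda_1=\lambda_1(-d\Delta-\gamma^\star).
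$$
When $\lambda_1<0$, we let $w^\star$ be the speed \eqref{FG} for $g=\gamma^\star$, and we write $K_\e=K_\e(w^\star)$ and $F_\e=F_\e(w^\star)$.

\begin{theorem}\label{main th}
The following alternative holds.
\begin{itemize}
\item If $\lambda_1<0$, then for all $\e>0$,
\begin{equation}\label{speed}
\liminf_{t\to+\infty}\ \inf_{x\in tK_\e}I>0,\qquad
\sup_{x\in tF_\e}\big(|S-M|+|I|+|R|\big)\cv0 .
\end{equation}
If moreover
\begin{equation}\label{H}
\lambda(x)>2\mu(x)\quad\text{for all }x\in\R^N,
\end{equation}
then \eqref{SIRS} has a strictly positive periodic stationary solution $(S^\star,I^\star,R^\star)$ such that, for all $\e>0$,
\begin{equation}\label{conv}
\sup_{x\in tK_\e}\big(|S-S^\star|+|I-I^\star|+|R-R^\star|\big)\cv0 .
\end{equation}
In particular, $(S,I,R)\to(S^\star,I^\star,R^\star)$ locally uniformly.

\item If $\lambda_1\ge0$, then $(S,I,R)\to(M,0,0)$ as $t\to+\infty$, uniformly in $\R^N$.
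\end{itemize}
\end{theorem}

Let us check that this contains \cite[Theorem 1.2]{DL}. The second point is the same. In the first point, Ducasse and Laborde assume, in place of \eqref{H}, that
$$
\min\lambda>\Lambda_0:=\max\mu\ \frac{\max(\gamma^\star/\alpha)}{\min(\gamma^\star/\alpha)}\left(\frac{\max\alpha}{\min\alpha}+1\right),
$$
a condition that presupposes $\min\gamma^\star>0$ (see Remark~\ref{rem sign}). Both quotients are at least $1$, so $\Lambda_0\ge2\max\mu$ and \eqref{H} holds. Their conclusions are the existence of $(S^\star,I^\star,R^\star)$, the locally uniform convergence, the second half of \eqref{speed}, and \eqref{conv} with $K_\e(w_\star)$ in place of $K_\e$. Here $w_\star$ is the speed \eqref{FG} for $g=\gamma^\star-\alpha\ol R$, where $\ol I,\ol R$ are the positive periodic solutions of
$$
-d\Delta\ol I=(\gamma^\star-\alpha\ol I)\ol I,\qquad -d\Delta\ol R+\lambda\ol R=\mu\ol I .
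$$
Since \eqref{FG} is non-decreasing in $g$, we have $w_\star\le w^\star$, hence $K_\e(w_\star)\subset K_\e$. That $w_\star$ can be replaced by $w^\star$ was conjectured in \cite[Remark 1.4]{DL}.

\begin{remark}\label{rem sign}
The inequality $\min\gamma^\star>0$ is not written in \cite[Theorem 1.2]{DL}, but the proof there requires it, through the hypothesis of \cite[Proposition 2.5]{DL}. So does the statement. Without it, $\Lambda_0$ is undefined or negative. If it is negative, a small constant $\lambda$ would be allowed; then $\ol R\ge\min(\mu\ol I)/\lambda$ makes $\gamma^\star-\alpha\ol R$ negative, and $w_\star$ does not exist. Theorem~\ref{main th} does allow $\gamma^\star$ to change sign, but in that case too we claim \eqref{conv} only under \eqref{H}.
\end{remark}

We also recover the homogeneous result \cite[Corollary 1.3]{DL}, with the exact speed.

\begin{corollary}\label{cor hom}
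If $\alpha,\mu,\lambda,S_0$ are constants, Theorem~\ref{main th} holds with \eqref{H} replaced by $\lambda>\mu$. In this case $\lambda_1=\mu-\alpha S_0$ and, when $\lambda_1<0$,
$$
w^\star=2\sqrt{d(\alpha S_0-\mu)},\qquad S^\star=\frac\mu\alpha,\qquad I^\star=\frac{\lambda(\alpha S_0-\mu)}{\alpha(\lambda+\mu)},\qquad R^\star=\frac\mu\lambda I^\star .
$$
\end{corollary}

The proof is organized as follows. Section~\ref{sec entire} gives a uniqueness theorem for solutions defined for all times. In Section~\ref{sec evol} we bound $R$ by $I$, deduce \eqref{speed}, and apply the uniqueness theorem to the limits of the solution behind the front. The stationary state needs no separate construction: such a limit coincides with its own translates, so it is stationary and periodic.

\begin{remark}
Two questions from \cite[Remark 1.4]{DL} are not answered here: whether \eqref{conv} holds for every positive $\lambda$, and what happens with unequal diffusivities.
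\end{remark}

\section{Uniqueness of entire solutions}\label{sec entire}

When $S+I+R\equiv M$, system \eqref{SIRS} reduces to
\begin{equation}\label{limit}
\left\{
\begin{array}{rl}
\partial_tI-d\Delta I&=(\gamma^\star-\alpha I-\alpha R)I,\\
\partial_tR-d\Delta R+\lambda R&=\mu I .
\end{array}
\right.
\end{equation}
By an \emph{entire solution} we mean a bounded, non-negative, classical solution of \eqref{limit} on $\R\times\R^N$. We call it \emph{persistent} if its first component has a positive infimum over $\R\times\R^N$.

\begin{theorem}\label{th unique}
Let $(I_1,R_1)$ and $(I_2,R_2)$ be persistent entire solutions. If $R_2\le\theta I_2$ for some constant $\theta<1$, then they coincide.
\end{theorem}

We use the maximum principle in the following form.

\begin{lemma}\label{lem MP}
Let $\cL=\partial_t-d\Delta-b\cdot\nabla+c$, where $b,c$ are bounded on $\R\times\R^N$ and $c_0:=\inf c>0$. If $z,Z\in C^{1,2}(\R\times\R^N)$ are bounded and $|\cL z|\le\cL Z$, then $|z|\le Z$.
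\end{lemma}

\begin{proof}
The function $v=\pm z-Z$ is bounded and $\cL v\le0$. By comparison, $v(t,x)\le\|v\|_\infty e^{-c_0(t-s)}$ whenever $s<t$. Let $s\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th unique}]
Let $z=I_1/I_2-1$ and $a=\sup|z|<+\infty$. The second equation of \eqref{limit} gives
$$
|(\partial_t-d\Delta+\lambda)(R_1-R_2)|=\mu|I_1-I_2|\le a\mu I_2=(\partial_t-d\Delta+\lambda)(aR_2).
$$
By Lemma~\ref{lem MP},
\begin{equation}\label{diff R}
|R_1-R_2|\le aR_2\le\theta aI_2 .
\end{equation}
The first equation gives
$$
\partial_tz-d\Delta z-2d\,\frac{\nabla I_2}{I_2}\cdot\nabla z=\alpha\frac{I_1}{I_2}(I_2-I_1+R_2-R_1)=-\alpha I_1z+\alpha I_1\frac{R_2-R_1}{I_2}.
$$
Let $\cL$ be the operator with $b=2d\nabla I_2/I_2$ and $c=\alpha I_1$. It satisfies the hypotheses of Lemma~\ref{lem MP}, because both solutions are persistent and $\nabla I_2$ is bounded by interior parabolic estimates. By \eqref{diff R},
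$$
|\cL z|\le\alpha I_1\theta a=\cL(\theta a).
$$
Hence $|z|\le\theta a$, that is, $a\le\theta a$. Thus $a=0$ and $I_1=I_2$, and \eqref{diff R} gives $R_1=R_2$.
\end{proof}

\section{Long-time behavior of the evolution system}\label{sec evol}

\subsection{Definitions}

We recall some standard facts; see \cite{Fr,Lieb} for the comparison principle and the parabolic estimates. Each reaction term in \eqref{SIRS} is non-negative when its own unknown vanishes and the others are non-negative, so $S,I,R\ge0$. The total population $P=S+I+R$ solves $\partial_tP=d\Delta P$. The solution is therefore global and bounded, and $I>0$ for $t>0$ by the strong maximum principle. By interior estimates, $S,I,R$ are bounded in $C^{1+\delta/2,2+\delta}([1,+\infty)\times\R^N)$.

Under the heat flow, $S_0$ tends uniformly to $M$ and $I_0$ tends uniformly to $0$. So $P\to M$ uniformly as $t\to+\infty$. We define
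$$
\gamma(t,x)=\alpha(x)P(t,x)-\mu(x),\qquad \omega(t)=\|\gamma(t,\cdot)-\gamma^\star\|_\infty .
$$
Then $\omega$ is continuous on $[0,+\infty)$ and tends to $0$, and
\begin{equation}\label{eq I}
\partial_tI-d\Delta I=(\gamma-\alpha I-\alpha R)I\le(\gamma-\alpha I)I .
\end{equation}

\subsection{Preliminary results}

The first lemma is the key estimate.

\begin{lemma}\label{lem R}
There are $\beta\in(0,1]$ and $\theta>0$ such that $R\le\theta I^\beta$ on $[0,+\infty)\times\R^N$. Under \eqref{H}, one can take $\beta=1$ and $\theta<1$.
\end{lemma}

\begin{proof}
Choose $\beta\in(0,1]$ with $\beta\mu<\lambda$ everywhere, and let
$$
\theta=\|I\|_\infty^{1-\beta}\,\max\frac{\mu}{\lambda-\beta\mu}.
$$
Under \eqref{H}, the choice $\beta=1$ is allowed and gives $\theta<1$. Since $S\ge0$, we have $\partial_tI-d\Delta I\ge-\mu I$. As $s\mapsto s^\beta$ is increasing and concave, it follows that $(\partial_t-d\Delta)I^\beta\ge-\beta\mu I^\beta$ for $t>0$. Therefore
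$$
(\partial_t-d\Delta+\lambda)(\theta I^\beta)\ge\theta(\lambda-\beta\mu)I^\beta\ge\mu I=(\partial_t-d\Delta+\lambda)R .
$$
Since $R(0,\cdot)=0$, the comparison principle concludes.
\end{proof}

For $\sigma\in\R$, let $u_\sigma$ be the solution of the scalar problem
$$
\partial_tu_\sigma-d\Delta u_\sigma=(\gamma^\star+\sigma-\alpha u_\sigma)u_\sigma,\qquad u_\sigma(0,\cdot)=I_0 .
$$

\begin{lemma}\label{lem KPP}
For every $\eta>0$, there is $C>0$ such that $C^{-1}u_{-\eta}\le I\le Cu_\eta$ on $[0,+\infty)\times\R^N$.
\end{lemma}

\begin{proof}
Let $m(t)=\exp\int_0^t(\omega(s)-\eta/2)_+\,ds$. Then $m\ge1$ and $m'/m\ge\omega-\eta/2$, and $m$ is bounded because $\omega\to0$.

The function $v=mu_\eta$ satisfies $v(0,\cdot)=I_0$ and
$$
\partial_tv-d\Delta v=\Big(\gamma^\star+\eta+\frac{m'}m-\alpha u_\eta\Big)v\ge(\gamma-\alpha v)v .
$$
By \eqref{eq I} and comparison, $I\le mu_\eta$.

By Lemma~\ref{lem R}, there is $A\ge1$ such that $\alpha(I+R)\le\eta/2+A\alpha I$: take $A=1+\theta$ if $\beta=1$, and use Young's inequality otherwise. Thus
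$$
\partial_tI-d\Delta I\ge\Big(\gamma-\frac\eta2-A\alpha I\Big)I .
$$
The function $v=u_{-\eta}/(Am)$ satisfies $v(0,\cdot)\le I_0$ and
$$
\partial_tv-d\Delta v=\Big(\gamma^\star-\eta-\frac{m'}m-Am\alpha v\Big)v\le\Big(\gamma-\frac\eta2-A\alpha v\Big)v .
$$
By comparison, $I\ge u_{-\eta}/(Am)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main th}, first point]
The sets $K_\e$ and $F_\e$ shrink as $\e$ grows, so we may assume that $0<\e<\min w^\star$.

\paragraph{Step 1. Proof of \eqref{speed}.}
For $\sigma>\lambda_1$, Theorem~\ref{th FG} applies to $u_\sigma$. The corresponding speed is
$$
w_\sigma(e)=\inf_{\rho\cdot e>0}\frac{\sigma-k(\rho)}{\rho\cdot e},
$$
where $k$ is associated with $g=\gamma^\star$. As a function of $\sigma\in(\lambda_1,+\infty)$, it is finite, non-decreasing and concave, hence continuous. By Dini's theorem, there is $\eta\in(0,-\lambda_1)$ such that $|w_{\pm\eta}-w^\star|\le\e/2$ on $\Sph$. Then
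$$
K_\e\subset K_{\e/2}(w_{-\eta}),\qquad F_\e\subset F_{\e/2}(w_\eta),
$$
and the assertions on $I$ in \eqref{speed} follow from Lemma~\ref{lem KPP} and Theorem~\ref{th FG}. Those on $R$ and $S$ follow from $R\le\theta I^\beta$ and $S=P-I-R$.

\paragraph{Step 2. Limits behind the front.}
Let $t_n\to+\infty$ and $x_n\in t_nK_\e$. Write $x_n=\xi_n+y_n$ with $\xi_n\in\Z^N$ and $y_n\in[0,1)^N$. Along a subsequence, the translates
\begin{equation}\label{translates}
(I,R)(t+t_n,x+\xi_n)
\end{equation}
converge in $C^{1,2}_{loc}(\R\times\R^N)$. The limit $(I_\infty,R_\infty)$ is an entire solution, because the coefficients are periodic and $\omega\to0$.

This limit is persistent. Indeed, for fixed $(t,x)$, the difference $\frac{x+\xi_n}{t+t_n}-\frac{x_n}{t_n}$ tends to $0$. Since $w^\star$ is continuous, $K_{\e/2}$ is a neighborhood of the compact set $K_\e$, so $x+\xi_n\in(t+t_n)K_{\e/2}$ for large $n$. By Step 1,
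$$
I_\infty(t,x)\ge\liminf_{s\to+\infty}\ \inf_{y\in sK_{\e/2}}I(s,y)>0,
$$
and this bound does not depend on $(t,x)$.

\paragraph{Step 3. The stationary state.}
Assume now \eqref{H}. Let $(I^\star,R^\star)$ be a limit given by Step 2 for $t_n=n$ and $x_n=0$. By Lemma~\ref{lem R}, $R^\star\le\theta I^\star$ with $\theta<1$. By Theorem~\ref{th unique}, it is the only persistent entire solution. Its translates by elements of $\R\times\Z^N$ are also persistent entire solutions, so it is independent of $t$ and periodic in $x$.

Set $S^\star=M-I^\star-R^\star$. This function is non-negative, as a limit of translates of $S$, and $(S^\star,I^\star,R^\star)$ is a stationary solution of \eqref{SIRS}. A zero of $R^\star$ would be a minimum point, at which $0=d\Delta R^\star+\mu I^\star>0$. So $R^\star>0$. Likewise, at a zero of $S^\star$ we would have $0=d\Delta S^\star+\lambda R^\star>0$. So $S^\star>0$.

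\paragraph{Step 4. Proof of \eqref{conv}.}
For any $t_n\to+\infty$ and $x_n\in t_nK_\e$, Steps 2 and 3 show that the whole sequence \eqref{translates} converges locally uniformly to $(I^\star,R^\star)$. By periodicity,
$$
(I,R)(t_n,x_n)-(I^\star,R^\star)(x_n)=(I,R)(t_n,y_n+\xi_n)-(I^\star,R^\star)(y_n)\longrightarrow0 .
$$
Since the sequences are arbitrary and $P\to M$ uniformly, this proves \eqref{conv}. The locally uniform convergence follows because $K_\e$ contains a ball centered at the origin.
\end{proof}

We turn to the case where the epidemic dies out.

\begin{proof}[Proof of Theorem \ref{main th}, second point]
Let $\phi>0$ be a periodic principal eigenfunction of $-d\Delta-\gamma^\star$, scaled so that $\alpha\phi\ge1$ and $\phi\ge I_0$. Let $y>0$ solve
$$
y'=(\omega(t)-y)y,\qquad y(0)=1 .
$$
For every $\eta>0$ we have $y'\le(\eta-y)y$ for large $t$, so $y\to0$. Since $\lambda_1\ge0$, the function $v=y\phi$ satisfies
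$$
\partial_tv-d\Delta v=(\gamma^\star+\lambda_1+\omega-y)v\ge(\gamma-\alpha v)v .
$$
By \eqref{eq I} and comparison, $I\le y\phi$, so $I\to0$ uniformly. Then $R\to0$ uniformly by Lemma~\ref{lem R}, and $S=P-I-R\to M$ uniformly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor hom}]
The principal eigenfunctions are constant, so $k(\rho)=-d|\rho|^2-(\alpha S_0-\mu)$. This gives the values of $\lambda_1$ and $w^\star$. Hypothesis \eqref{H} was needed only in Step 3, to produce a persistent entire solution with $R^\star\le\theta I^\star$ and $\theta<1$. When $\lambda_1<0$, the constants $(I^\star,R^\star)$ of the statement form such a solution, with $\theta=\mu/\lambda$. Theorem~\ref{th unique} shows that there is no other persistent entire solution, and Step 4 applies.
\end{proof}

\end{document}
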